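\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\ba}{\mathbb A}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\rs}{\mathsf r}
\newcommand{\di}{\mathrm d}
\newcommand{\ty}[1]{\mathrm{#1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Modular spectral triples for the noncommutative torus]
{A short construction of type III modular spectral triples for every irrational noncommutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

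\begin{abstract}
Fidaleo and Suriano obtained factor representations of the noncommutative torus of each of the types $\ty{II}_\infty$ and $\ty{III}_\lambda$, $\lambda\in[0,1]$, carrying spectral triples twisted by the modular operator, when the rotation number is an ultra-Liouville number. We give a short proof of their theorem which keeps their Dirac operator and their smooth algebra, and which works for every irrational rotation number.

The underlying circle diffeomorphism is built so that its powers have the same $C^1$-closure as a group of conjugated rational rotations. That group acts by changing finitely many independent digits, so a single argument yields all the types.
\end{abstract}

\maketitle

\section{Introduction}

In noncommutative geometry, a space is described by an algebra of operators and a Dirac operator whose commutators with the algebra are bounded. To bring type $\ty{III}$ algebras into this picture, Connes and Moscovici proposed to twist the commutators \cite{CM0}. For the noncommutative torus $\ba_\theta$, they studied twists coming from the modular operator of a bounded perturbation of the trace \cite{CM}. The von Neumann algebra is then still of type $\ty{II}_1$.

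Fidaleo and Suriano \cite{FS} went beyond the finite case. To a diffeomorphism $f$ of the circle with rotation number $\theta$, they attach a state on $\ba_\theta$ and a Dirac operator twisted by its modular operator. Two features of $f$ have to be controlled together:
\begin{itemize}
\item[(i)] its Krieger type for the Lebesgue measure, which is the type of the resulting factor;
\item[(ii)] the growth $\Gamma_n(f)$ of the derivatives of its iterates, which governs the compactness of the resolvent.
\end{itemize}
They obtain representations of each of the types $\ty{II}_\infty$ and $\ty{III}_\lambda$, $\lambda\in[0,1]$, for all Liouville numbers. They obtain modular spectral triples on these representations for ultra-Liouville numbers, which satisfy a much stronger approximation condition. See Proposition 3.1, Theorem 6.3 and Corollary 9.3 of \cite{FS}, where $\theta$ is written as $2\alpha$. The same examples are used in the later papers \cite{F,CF}.

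The hard part of that proof is (i), for which \cite{FS} relies on Matsumoto \cite{M}. He treats the types in turn. The ratio set is bounded from above on a Cantor set of positive measure, and from below by following pairs of points through all the stages of an Anosov--Katok construction. The quantitative estimates of that construction are then reworked in \cite{FS} to obtain (ii).

Diffeomorphisms of these types go back to Katznelson \cite{K1,K2}. Hawkins and Schmidt \cite{HS} found $C^2$ examples of type $\ty{III}_1$ for every irrational rotation number not of constant type. Kunde \cite{Ku} realised every product odometer, up to orbit equivalence, by a smooth diffeomorphism with any given Liouville rotation number. For an arbitrary irrational rotation number, Kodama and Matsumoto \cite{KM} constructed minimal $C^1$-diffeomorphisms with a measurable fundamental domain.

In the present paper we prove the theorem of \cite{FS} from the beginning, and with no arithmetic condition. \emph{For every irrational $\theta$ and each of the types $\ty{II}_\infty$ and $\ty{III}_\lambda$, $\lambda\in[0,1]$, the algebra $\ba_\theta$ has a hyperfinite factor representation of that type which carries a modular spectral triple} (Theorem \ref{main}). The diffeomorphism is $C^1$ in general and $C^\infty$ for every Liouville number, and $\Gamma_n(f)$ grows as slowly as we please.

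The simplification comes from never analysing the orbits of $f$. We write $f=HR_\theta H^{-1}$, and compare $f$ with the maps $HR_tH^{-1}$, where $t$ runs over a dense group of rationals. The two groups have the same $C^1$-closure, and this alone forces them to have the same type. Rational rotations change finitely many digits of a point, and up to equivalence of measures these digits are independent, with laws of our choice. The growth comes for free, because the Lipschitz constants of the conjugating maps are fixed before any denominator is chosen. Finally, a single pointwise bound on a weighted shift gives all the required properties of the commutators.

The conjugation method is due to Anosov and Katok \cite{AK}, and its form for a prescribed Liouville number to Fayad and Saprykina \cite{FSa}. Our conjugating maps, rescaled piecewise affine maps with rounded corners, are those of \cite{M}. The state, the Dirac operator and the smooth algebra are those of \cite{FS}. The continuity property behind Lemma \ref{closure} is standard in nonsingular ergodic theory. Our contribution is to use it in place of the analysis of the orbits. We use no result of \cite{FS} or \cite{M}. Apart from textbook material, we quote only the classical facts on types stated in Section \ref{types}.

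The paper is organised as follows. Section \ref{prel} fixes the terminology. The diffeomorphisms are constructed in Section \ref{diff}, the representations in Section \ref{gns}, and the spectral triples in Section \ref{triple}. Section \ref{out} returns to two questions of \cite{FS}, and the Appendix deals with the functional calculus.

\section{Preliminaries}
\label{prel}

\subsection{Notation}
Let $\bt=\br/\bz$, with Lebesgue measure $m$ and rotations $R_t(x)=x+t$. The distance from $t$ to $\bz$ is denoted by $|t|_\bt$. For each irrational $\theta$ there is a sequence of integers $s\to+\infty$ along which $|s\theta|_\bt\to0$. The number $\theta$ is \emph{Liouville} if the sequence can be chosen so that $s^j|s\theta|_\bt\to0$ for every $j$.

All homeomorphisms of $\bt$ preserve the orientation, and we identify them with lifts to $\br$ when convenient. For $j\geq1$ we use the $C^j$-distance
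$$
d_j(g,h):=\sup_x|g(x)-h(x)|_\bt+\sum_{i=1}^j\|g^{(i)}-h^{(i)}\|_\infty .
$$
Conjugation by a fixed $C^\infty$-diffeomorphism is continuous for each $d_j$.

For a $C^1$-diffeomorphism $f$ and $n\in\bz$, put
$$
\delta_n:=(f^n)',\qquad
\Gamma_n=\Gamma_n(f):=\max\{\|\delta_n\|_\infty,\|\delta_{-n}\|_\infty\},\qquad
\gamma_n:=\max_{|j|\leq|n|}\Gamma_j .
$$
The chain rule gives
\begin{equation}
\label{chain}
\Gamma_n^{-1}\leq\delta_n\leq\Gamma_n,\qquad
\delta_{n+k}\leq\Gamma_k\delta_n,\qquad
\Gamma_{n+k}\leq\Gamma_n\Gamma_k .
\end{equation}

\subsection{Nonsingular groups and their types}
\label{types}
Let $\cg$ be a countable group of nonsingular automorphisms of a standard nonatomic probability space $(X,\nu)$, and write $g'=\di(\nu\circ g)/\di\nu$. An \emph{invariant density} is a measurable function $w:X\to(0,\infty)$ with $(w\circ g)g'=w$ a.e.\ for all $g\in\cg$. The \emph{ratio set} $\rs(\cg)$ consists of those $\rho\geq0$ for which, whenever $\nu(A)>0$ and $\varepsilon>0$, the set
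\begin{equation}
\label{ratio}
\{x\in A\cap g^{-1}A\mid |g'(x)-\rho|<\varepsilon\}
\end{equation}
has positive measure for some $g\in\cg$. It is closed, and its nonzero elements form a group.

An ergodic group is of type $\ty{II}_1$ or $\ty{II}_\infty$ if it has an integrable or a nonintegrable invariant density, respectively. In these cases $\rs(\cg)=\{1\}$. Otherwise it is of type $\ty{III}_0$, $\ty{III}_\lambda$ with $0<\lambda<1$, or $\ty{III}_1$, according as $\rs(\cg)$ is $\{0,1\}$, $\{0\}\cup\lambda^\bz$, or $[0,\infty)$. The type depends only on the orbits and on the measure class \cite{Kr}. For an ergodic automorphism without periodic points, $L^\infty(X,\nu)\rtimes\bz$ is a hyperfinite factor of the same type, in which $L^\infty(X,\nu)$ is maximal abelian; see \cite{C}, \cite{CFW} and \cite[Chapter XIII]{T}.

Now let $p_k$, $k\geq1$, be probability vectors with positive entries, indexed by $\bz/r_k\bz$. The group $\cs:=\bigoplus_k\bz/r_k\bz$ acts by translations on the product $\prod_k(\bz/r_k\bz,p_k)$, and it is ergodic by the zero-one law. The following classical choices realise the types we need (cf.\ \cite{AW,Kr,DS}).
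\begin{itemize}
\item Type $\ty{II}_\infty$: $p_k=(\frac12,\frac12)$ for odd $k$, and $p_k=(1-2^{-k},2^{-k})$ for even $k$.
\item Type $\ty{III}_\lambda$, $0<\lambda<1$: $p_k$ proportional to $(1,\lambda)$.
\item Type $\ty{III}_1$: $p_k$ proportional to $(1,2,3)$.
\item Type $\ty{III}_0$: $p_k$ proportional to $(n_k,1,\dots,1)$, with $n_k=2^{2^k}$ entries equal to $1$.
\end{itemize}

We recall why. In the first case, almost every point has only finitely many nonzero even coordinates. The Bernoulli measure on the odd coordinates times the counting measure on the even ones is then an equivalent infinite invariant measure.

In the other cases, a set of positive measure almost fills some cylinder of each large length $k-1$. It therefore fills more than half of the subcylinders $x_k=0$ and $x_k=i$. This holds for every $i$ in the second and third cases, and for some $i\neq0$ in the last one. Translating one subcylinder onto the other puts $\lambda$, both $2$ and $3$, and $0$ in the respective ratio sets. Conversely, all derivatives lie in $\lambda^\bz$ in the second case. In the last case, $g'(x)\in n_k^\bz$ whenever $x$ and $gx$ share their first $k-1$ coordinates.

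We also need the standard fact that measure preserving coordinates do not affect the type.

\begin{lem}
\label{stab}
Let $\cs$ act ergodically on $(X,\nu)$, and let $\cu$ be a countable ergodic group of measure preserving automorphisms of a probability space $(Y,\kappa)$. Then $\cs\times\cu$ is ergodic on $X\times Y$, and has the same type as $\cs$.
\end{lem}
\begin{proof}
A $\cu$-invariant function on $X\times Y$ depends only on $x$. This settles ergodicity and invariant densities. Testing on the sets $A\times Y$ gives $\rs(\cs\times\cu)\subset\rs(\cs)$.

Conversely, let $B\subset X\times Y$ have positive measure, and apply the definition of $\rs(\cs)$ to $A=\{x\mid\kappa(B_x)>0\}$. For each $x$ in \eqref{ratio}, some $u\in\cu$ satisfies $\kappa(B_x\cap u^{-1}B_{gx})>0$. As $\cu$ is countable, the same $u$ works for a set of $x$ of positive measure.
\end{proof}

\subsection{The noncommutative torus and modular spectral triples}
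For irrational $\theta$, let $\ba_\theta$ be the universal $C^*$-algebra generated by unitaries $U,V$ with $UV=e^{2\pi i\theta}VU$. A state $\omega$ has central support in the bidual exactly when its GNS vector $\xi_\omega$ is separating for $\pi_\omega(\ba_\theta)''$, see \cite[p.~15]{NSZ}. In that case $\Delta$ denotes the modular operator of $\xi_\omega$. The next notion is Definition 2.4 of \cite{FS}. Products of unbounded operators are taken on their natural domains.

\begin{defin}
\label{mst}
Let $\omega$ be a state, $\ca\subset\ba_\theta$ a dense $*$-algebra, and $L$ a closed densely defined operator on the GNS space $\ch_\omega$. They form a \emph{modular spectral triple} when the following hold.
\begin{itemize}
\item[(i)] The support of $\omega$ in $\ba_\theta^{**}$ is central.
\item[(ii)] The operator
$$
D^\sigma:=\begin{pmatrix}0&\Delta^{-1}L\\ L^*\Delta^{-1}&0\end{pmatrix}
$$
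is essentially selfadjoint, and its closure has compact resolvent.
\item[(iii)] For every $A\in\pi_\omega(\ca)$, the twisted commutator
$$
i\begin{pmatrix}0&\Delta^{-1}[L,A]\\ {[L^*,A]}\Delta^{-1}&0\end{pmatrix}
$$
is densely defined and bounded.
\item[(iv)] Every $A\in\pi_\omega(\ca)$ leaves $\dom L$ and $\dom L^*$ invariant.
\end{itemize}
\end{defin}

\section{Diffeomorphisms of the circle with a prescribed type}
\label{diff}

We begin with the observation on which the proof rests.

\begin{lem}
\label{closure}
Let $\cg_1,\cg_2$ be countable groups of $C^1$-diffeomorphisms of $\bt$, each contained in the $d_1$-closure of the other. With respect to $m$, they have the same invariant sets, invariant densities and ratio set.
\end{lem}
\begin{proof}
Let $g_j\to g$ for $d_1$. The derivatives $g_j'$ are uniformly bounded below, so $m(g_j^{-1}B)\leq Cm(B)$ for all Borel sets $B$. Approximating by continuous functions, we see that $w\circ g_j\to w\circ g$ in measure for every measurable function $w$. Hence the relations $1_A\circ g_j=1_A$ and $(w\circ g_j)g_j'=w$ pass to the limit. Moreover, if the set \eqref{ratio} has positive measure for $g$, then it has positive measure for $g_j$ when $j$ is large.
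\end{proof}

Only one estimate on higher derivatives is needed.

\begin{lem}
\label{step}
Let $\varphi$ be a $C^\infty$-diffeomorphism of $\br$ with $\varphi(x+1)=\varphi(x)+1$. For an integer $q\geq1$, put $h(x):=\varphi(qx)/q$. Then
$$
d_j(hR_th^{-1},R_t)\leq C\,q^{j-1}|qt|_\bt,\qquad t\in\br,\ j\geq1,
$$
where $C$ depends only on $\varphi$ and $j$.
\end{lem}
\begin{proof}
We have $hR_th^{-1}(x)-x-t=q^{-1}E(qx,qt)$, where
$$
E(y,s):=\varphi(\varphi^{-1}(y)+s)-y-s .
$$
The function $E$ is smooth, $1$-periodic in both variables, and zero for $s=0$. Thus each of its $y$-derivatives is $O(|s|_\bt)$.
\end{proof}

\begin{prop}
\label{diffeo}
Fix an irrational number $\theta$, one of the types $\ty{II}_\infty$ or $\ty{III}_\lambda$, $\lambda\in[0,1]$, and a sequence $b_n\to+\infty$. There is a homeomorphism $H$ of $\bt$, fixing $0$, such that $f:=HR_\theta H^{-1}$ has the following properties.
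\begin{itemize}
\item[(i)] It is a $C^1$-diffeomorphism, and is $C^\infty$ if $\theta$ is Liouville.
\item[(ii)] $\Gamma_n(f)\leq b_n$ for all large $n$.
\item[(iii)] It is ergodic for $m$, and of the given type.
\end{itemize}
\end{prop}
\begin{proof}
Take vectors $p_k$ as in Section \ref{types}, so that $\cs$ has the given type. Let $\ell_k$ be the homeomorphism of $\br$ with $\ell_k(0)=0$ and $\ell_k(x+1)=\ell_k(x)+1$ which has slope $r_kp_k(i)$ on $[i/r_k,(i+1)/r_k]$, $0\leq i<r_k$.

Put $M_0=1$. Recursively, round off the corners of $\ell_k$ to get a $C^\infty$-diffeomorphism $\varphi_k$, with $\varphi_k(0)=0$ and $\varphi_k(x+1)=\varphi_k(x)+1$, such that
\begin{equation}
\label{round}
m\{y\in[0,1]\mid\varphi_k^{-1}(y)\neq\ell_k^{-1}(y)\}\leq2^{-k}/M_{k-1}.
\end{equation}
Then choose $M_k$ so that $M_k/M_{k-1}$ is a Lipschitz constant for $\varphi_k^{\pm1}$ and $\ell_k^{\pm1}$.

We shall choose integers $s_k\geq1$. With $q_1:=1$ and $q_{k+1}:=s_kr_kq_k$, define
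\begin{gather*}
h_k(x):=\varphi_k(q_kx)/q_k,\qquad g_k(x):=\ell_k(q_kx)/q_k,\\
H_k:=h_1\circ\dots\circ h_k,\qquad G_k:=g_1\circ\dots\circ g_k,\qquad f_{k,t}:=H_kR_tH_k^{-1}.
\end{gather*}
The maps $h_k$ and $g_k$ fix each $t\in q_k^{-1}\bz$ and commute with the corresponding $R_t$. Whatever the $s_k$ are, $M_k$ is a Lipschitz constant for $H_k^{\pm1}$ and $G_k^{\pm1}$.

\smallskip
\noindent\emph{Step 1: construction of $f$.}
Suppose that $q_1,\dots,q_k$ are known. The map $t\mapsto f_{k,t}$ is $d_1$-continuous on $\bt$; call its image $K_k$. Since $\bz\theta$ is dense in $\bt$, we can choose an integer $N_k>N_{k-1}$, where $N_0=0$, such that
\begin{itemize}
\item[(a)] the maps $f_{k,n\theta}$, $|n|\leq N_k$, are $2^{-k}$-dense in $K_k$ for $d_1$;
\item[(b)] $b_n\geq M_{k+1}^2+1$ for all $n>N_k$.
\end{itemize}
Next, choose $s_k$ so that $q_{k+1}\geq2^kM_k$ and
\begin{itemize}
\item[(c)] the maps $f_{k,t}$, $t\in q_{k+1}^{-1}\bz$, are $2^{-k}$-dense in $K_k$ for $d_1$;
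\item[(d)] $d_1(f_{k+1,n\theta},f_{k,n\theta})\leq2^{-k}$ for $|n|\leq N_k$, and, if $\theta$ is Liouville, also $d_k(f_{k+1,\theta},f_{k,\theta})\leq2^{-k}$.
\end{itemize}
Condition (c) holds for all large $s_k$. For (d), note that
$$
f_{k+1,t}=H_k\big(h_{k+1}R_th_{k+1}^{-1}\big)H_k^{-1},\qquad
|q_{k+1}n\theta|_\bt\leq|n|\,r_kq_k\,|s_k\theta|_\bt .
$$
By Lemma \ref{step}, it suffices to make $|s_k\theta|_\bt$ small enough, or $s_k^{k-1}|s_k\theta|_\bt$ in the Liouville case.

The maps $h_{k+1}^{\pm1}$ move points by at most $1/q_{k+1}$, so $\|H_{k+1}^{\pm1}-H_k^{\pm1}\|_\infty\leq2^{-k}$. Therefore $H_k$ and $H_k^{-1}$ converge uniformly to a homeomorphism $H$ and its inverse. In the same way, $G_k^{\pm1}\to G^{\pm1}$ for a homeomorphism $G$.

Put $f:=HR_\theta H^{-1}$. For each $n\in\bz$, the maps $f_{k,n\theta}$ converge uniformly to $f^n$. By (d), they converge in $C^1$, and
\begin{equation}
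\label{shadow}
d_1(f^n,f_{k,n\theta})\leq2^{1-k},\qquad|n|\leq N_k .
\end{equation}
In the Liouville case, $f_{k,\theta}\to f$ in every $C^j$. This proves (i). If $k\geq1$ and $N_k<n\leq N_{k+1}$, then \eqref{shadow} and (b) give $\Gamma_n(f)\leq M_{k+1}^2+1\leq b_n$, which is (ii).

\smallskip
\noindent\emph{Step 2: passage to rational rotations.}
Let $\Lambda:=\bigcup_kq_k^{-1}\bz/\bz$. If $t\in q_{k+1}^{-1}\bz$, then $R_t$ commutes with $h_j$ for all $j>k$, so that
$$
HR_tH^{-1}=f_{k,t}.
$$
Thus $\cg:=\{HR_tH^{-1}\mid t\in\Lambda\}$ is a group of diffeomorphisms. By (c) and \eqref{shadow}, any given power of $f$ lies within $3\cdot2^{-k}$ of $\cg$ for all large $k$. By (a) and \eqref{shadow}, any given element of $\cg$ lies within $3\cdot2^{-k}$ of a power of $f$ for all large $k$.

By Lemma \ref{closure}, it is enough to prove (iii) for $\cg$. Equivalently, we must prove it for the action of $\Lambda$ by rotations on $(\bt,m\circ H)$, where $(m\circ H)(B):=m(H(B))$.

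\smallskip
\noindent\emph{Step 3: the measures $m\circ H$ and $m\circ G$ are equivalent.}
The bi-Lipschitz maps $\Phi_k:=H_kG_k^{-1}$ converge to $\Phi:=HG^{-1}$. We have $\Phi_k=\Phi_{k-1}$ outside the set $G_{k-1}\{h_k^{-1}\neq g_k^{-1}\}$, which has measure at most $2^{-k}$ by \eqref{round}. By the Borel--Cantelli lemma, almost every $y$ satisfies $\Phi(y)=\Phi_k(y)$ for some $k$. Hence $\Phi^{-1}$ sends null sets to null sets. Exchanging $H$ and $G$ shows that $\Phi$ does too.

\smallskip
\noindent\emph{Step 4: independent digits.}
Expand $x\in[0,1)$ in the successive bases $r_1,s_1,r_2,s_2,\dots$:
$$
x=\sum_{k\geq1}\Big(\frac{x_k}{r_kq_k}+\frac{y_k}{q_{k+1}}\Big),\qquad0\leq x_k<r_k,\quad0\leq y_k<s_k .
$$
Outside the countable set $\Lambda$ the expansion is unique, and two points differ by an element of $\Lambda$ exactly when their digits eventually agree.

Let $I$ be the interval of length $1/q_{k+1}$ on which $x_1,y_1,\dots,x_k,y_k$ take prescribed values. The maps $g_j$, $j>k$, fix its endpoints, so $G(I)=G_k(I)$. Each $g_j$ has slope $r_jp_j(x_j)$ and does not change the digits preceding $x_j$. So $G_k$ is affine on $I$, with slope $\prod_{j\leq k}r_jp_j(x_j)$, and
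$$
m(G(I))=\frac1{q_{k+1}}\prod_{j\leq k}r_jp_j(x_j)=\prod_{j\leq k}\frac{p_j(x_j)}{s_j}.
$$
Under $m\circ G$ the digits are therefore independent, $x_k$ has law $p_k$, and $y_k$ is uniform. The orbits of $\Lambda$ are those of $\cs\times\cu$, where $\cu:=\bigoplus_k\bz/s_k\bz$ acts on the digits $y_k$, ergodically and preserving the measure. Now (iii) follows from Lemma \ref{stab}.
\end{proof}

\section{The GNS representation and its type}
\label{gns}

Let $f=HR_\theta H^{-1}$ be any $C^1$-diffeomorphism which is topologically conjugate to $R_\theta$. We identify the spectrum of $U$ with $\bt$ through $x\mapsto e^{2\pi ix}$, and regard $u\in C(\bt)$ as the element $(u\circ H)(U)$ of $\ba_\theta$. Then $VuV^*=u\circ f^{-1}$, and the elements $uV^k$ span a dense $*$-algebra.

On $\ch:=\ell^2(\bz;L^2(\bt,m))$, the formula
\begin{equation}
\label{rep}
\big(\pi(uV^k)\xi\big)_n:=(u\circ f^n)\,\xi_{n-k}
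\end{equation}
defines a representation of $\ba_\theta$, because $\pi(U)$ and $\pi(V)$ are unitaries satisfying the defining relation. Let $\xi_\omega\in\ch$ have the constant function $1$ in position $0$, and zeros elsewhere. Its vector state $\omega$ is given by $\omega(u)=\int u\,\di m$, and $\omega(uV^k)=0$ for $k\neq0$. In the notation of \cite{FS}, this is $\omega_\mu$ with $\mu=m\circ H$.

\begin{prop}
\label{modular}
The GNS representation of $\omega$ is $(\ch,\pi,\xi_\omega)$. The state $\omega$ has central support, and $(\Delta\xi)_n=\delta_n\xi_n$. If $f$ is ergodic, then $\pi(\ba_\theta)''$ is a hyperfinite factor of the same type as $f$, in which $\pi(C(\bt))''$ is maximal abelian.
\end{prop}
\begin{proof}
The vectors $\pi(uV^k)\xi_\omega$ span the space $\ch_0$ of finitely supported sequences of continuous functions, so $\xi_\omega$ is cyclic. The commutant contains the operators $(\xi_n)\mapsto(v\xi_n)$, $v\in C(\bt)$, and the invertible operator $(\xi_n)\mapsto(\xi_{n-1}\circ f)$. Hence $\xi_\omega$ is cyclic for the commutant as well, and so it is separating.

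On $\ch_0$, the Tomita operator is $(S\xi)_n=\overline{\xi_{-n}\circ f^n}$. A change of variables gives
$$
\|S\xi\|^2=\sum_n\int\delta_n|\xi_n|^2\,\di m .
$$
The space $\ch_0$ is a core for $S$, by Kaplansky's density theorem, and also for $\bigoplus_n\delta_n^{1/2}$. Therefore $\Delta=S^*S=\bigoplus_n\delta_n$.

Finally, \eqref{rep} is the representation which defines $L^\infty(\bt,m)\rtimes_f\bz$, and $f$ has no periodic points. The last assertion follows from Section \ref{types}.
\end{proof}

\section{The modular spectral triple}
\label{triple}

We keep the notation of Section \ref{gns}, and assume that $\Gamma_n=o(\sqrt n)$. Then also $\gamma_n=o(\sqrt{|n|})$. Let $\partial:=\frac1{2\pi}\frac{\di}{\di x}$ on the Sobolev space $W^{1,2}(\bt)$. It is skewadjoint, with eigenvalues $ij$, $j\in\bz$. As in Section 9 of \cite{FS}, put
$$
L:=\bigoplus_{n\in\bz}L_n,\qquad L_n:=\partial-a_n,\qquad a_0:=0,\quad a_n-a_{n-1}:=\frac1{\Gamma_n}.
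$$
Since $|a_n|\geq|n|/\gamma_n$, we have
\begin{equation}
\label{key}
\frac{\Gamma_n}{|a_n|}\leq\frac{\gamma_n^2}{|n|}\longrightarrow0\qquad\text{as }|n|\to\infty .
\end{equation}
Moreover, $\|L_n\zeta\|^2=\|L_n^*\zeta\|^2=\|\partial\zeta\|^2+a_n^2\|\zeta\|^2$ for $\zeta\in W^{1,2}(\bt)$. Thus $L$ and $L^*$ have the same domain $\cd$, and \eqref{key} shows that $\cd\subset\dom\Delta$.

Let $\ca$ consist of the sums $\sum_{k\in\bz}u_kV^k$ with $u_k\in C^1(\bt)$ and
$$
\sum_k(1+|k|)^s\big(\|u_k\|_\infty+\|u_k'\|_\infty\big)<\infty\qquad\text{for all }s\geq0 .
$$
This is the larger of the two smooth algebras in \cite{FS}; the smaller one consists of the finite sums. It is a dense $*$-algebra, closed under the entire functional calculus (see the Appendix).

\begin{thm}
\label{spectral}
If $\Gamma_n(f)=o(\sqrt n)$, then $(\omega,\ca,L)$ is a modular spectral triple.
\end{thm}
\begin{proof}
Condition (i) of Definition \ref{mst} is part of Proposition \ref{modular}.

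\smallskip
\noindent\emph{Condition (ii).} Multiplication by $\delta_n$ is bounded and invertible. Hence $T_n:=\delta_n^{-1}L_n$ is closed, $T_n^*=L_n^*\delta_n^{-1}$, and
$$
D_n:=\begin{pmatrix}0&T_n\\T_n^*&0\end{pmatrix}
$$
is selfadjoint. The operator $D^\sigma$ is a restriction of the selfadjoint operator $\bigoplus_nD_n$. Its domain contains the algebraic direct sum of the spaces $\dom D_n$, which is a core. So its closure is $\bigoplus_nD_n$.

Since $T_0=\partial$, the operator $D_0$ has compact resolvent. For $n\neq0$, the operator $T_n^{-1}=L_n^{-1}\delta_n$ is compact, with norm at most $\Gamma_n/|a_n|$, and the same follows for $D_n^{-1}$. By \eqref{key}, $\bigoplus_nD_n$ has compact resolvent.

\smallskip
\noindent\emph{Conditions (iii) and (iv).} First let $A=\pi(uV^k)$ with $u\in C^1(\bt)$, and let $\xi\in\cd$. Write $L^+=L$ and $L^-=L^*$. Each $(A\xi)_n$ is in $W^{1,2}(\bt)$, and
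\begin{gather*}
L_n^\pm(A\xi)_n-(AL^\pm\xi)_n=w_n^\pm\,\xi_{n-k},\\
w_n^\pm:=\pm\,\delta_n\,(\partial u)\circ f^n-(a_n-a_{n-k})\,u\circ f^n .
\end{gather*}
The number $|a_n-a_{n-k}|$ is a sum of $|k|$ terms $1/\Gamma_l$ with $|l-n|\leq|k|$. By \eqref{chain}, each of them is at most $\gamma_k/\Gamma_n\leq\gamma_k\delta_n$. Using \eqref{chain} once more, we get the pointwise bound
$$
|w_n^\pm|\leq c\,\delta_n\leq c\,\gamma_k\,\delta_{n-k},\qquad
c:=\|\partial u\|_\infty+|k|\gamma_k\|u\|_\infty .
$$
As $\xi\in\dom\Delta$, it follows that $A\xi\in\cd$, that $[L,A]\xi\in\dom\Delta^{-1}$, and that
\begin{equation}
\label{bounds}
\|\Delta^{-1}[L,A]\xi\|\leq c\,\|\xi\|,\qquad
\|[L^\pm,A]\xi\|\leq c\,\gamma_k\|\Delta\xi\| .
\end{equation}

For an element $\sum_ku_kV^k$ of $\ca$, the constants in \eqref{bounds} are summable in $k$. Since $L^\pm$ and $\Delta^{-1}$ are closed, the same conclusions hold for every $A\in\pi(\ca)$, with suitable constants. This proves (iv). It also shows that $\Delta^{-1}[L,A]$ is bounded on its domain $\cd$, and that $[L^*,A]\Delta^{-1}$ is bounded on its domain $\Delta\cd$. Both domains are dense, the second because it contains $\delta_nW^{1,2}(\bt)$ in each position $n$. This proves (iii).
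\end{proof}

We can now state the main result.

\begin{thm}
\label{main}
Let $\theta$ be irrational, and fix one of the types $\ty{II}_\infty$ or $\ty{III}_\lambda$, $\lambda\in[0,1]$. There is a modular spectral triple $(\omega,\ca,L)$ on $\ba_\theta$ such that $\pi_\omega(\ba_\theta)''$ is a hyperfinite factor of that type, and $\ca$ is closed under the entire functional calculus.

The triple is the one associated above with a $C^1$-diffeomorphism $f$ topologically conjugate to $R_\theta$. We can take $\Gamma_n(f)=o(\ln n)$ and, if $\theta$ is Liouville, $f$ of class $C^\infty$.
\end{thm}
\begin{proof}
Apply Proposition \ref{diffeo} with $b_n=\sqrt{\ln n}$, and then Proposition \ref{modular} and Theorem \ref{spectral}.
\end{proof}

\section{Outlook}
\label{out}

Proposition \ref{diffeo} answers two of the questions in Section 10 of \cite{FS}.
\begin{itemize}
\item Question (b) asks for a prescribed type together with $\Gamma_n(f)=o(b_n)$, for a dense set of Liouville numbers depending on $(b_n)$; see also the remark in Section 2 of \cite{CF}. Applying the proposition to $\sqrt{b_n}$ gives this for all Liouville numbers.
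\item Question (d) asks for $C^1$ examples of each type, with controlled growth, when the rotation number is diophantine. The proposition provides them.
\end{itemize}
In the diophantine case the examples cannot be $C^\infty$. By Yoccoz's theorem \cite{Y}, they would then be smoothly conjugate to a rotation, and hence of type $\ty{II}_1$. We have not tried to find the best intermediate regularity.

\section{Appendix}

We check the properties of $\ca$ stated in Section \ref{triple}. It is dense because $C^1(\bt)$ is dense in $C(\bt)$. Since $\gamma_k$ grows at most polynomially, $\ca$ is the Fr\'echet space defined by the norms
$$
\Big\|\sum_ku_kV^k\Big\|_s:=\sum_k(1+|k|)^s\big(\gamma_k\|u_k\|_\infty+\|u_k'\|_\infty\big),\qquad s\geq0,
$$
each of which dominates the $C^*$-norm. We have
$$
(uV^k)^*=(\bar u\circ f^k)V^{-k},\qquad(uV^k)(vV^l)=u\,(v\circ f^{-k})\,V^{k+l},
$$
together with $\|(v\circ f^{\pm k})'\|_\infty\leq\gamma_k\|v'\|_\infty$ and $\gamma_{k+l}\leq\gamma_k\gamma_l$. Hence $\ca$ is a $*$-algebra, and $\|ab\|_s\leq\|a\|_s\|b\|_s$ for every $s$. The Taylor series of an entire function, evaluated at an element of $\ca$, therefore converges in $\ca$.

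\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov, A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{AW} H. Araki, E. J. Woods, \emph{A classification of factors}, Publ. Res. Inst. Math. Sci. Ser. A \textbf{4} (1968), 51--130.

\bibitem{CF} F. Ciolli, F. Fidaleo, \emph{Modular spectral triples and deformed Fredholm modules}, arXiv:2206.14762.

\bibitem{C} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 133--252.

\bibitem{CFW} A. Connes, J. Feldman, B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{CM0} A. Connes, H. Moscovici, \emph{Type III and spectral triples}, in: Traces in number theory, geometry and quantum fields, Vieweg, 2008, 57--71.

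\bibitem{CM} A. Connes, H. Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. \textbf{27} (2014), 639--684.

\bibitem{DS} A. I. Danilenko, C. E. Silva, \emph{Ergodic theory: nonsingular transformations}, arXiv:0803.2424.

\bibitem{FSa} B. Fayad, M. Saprykina, \emph{Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 339--364.

\bibitem{F} F. Fidaleo, \emph{Fourier analysis for type III representations of the noncommutative torus}, arXiv:1903.06710.

\bibitem{FS} F. Fidaleo, L. Suriano, \emph{Type III representations and modular spectral triples for the noncommutative torus}, J. Funct. Anal. \textbf{275} (2018), 1484--1531; arXiv:1806.08253.

\bibitem{HS} J. Hawkins, K. Schmidt, \emph{On $C^2$-diffeomorphisms of the circle which are of type $\ty{III}_1$}, Invent. Math. \textbf{66} (1982), 511--518.

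\bibitem{K1} Y. Katznelson, \emph{Sigma-finite invariant measures for smooth mappings of the circle}, J. Analyse Math. \textbf{31} (1977), 1--18.

\bibitem{K2} Y. Katznelson, \emph{The action of diffeomorphism of the circle on the Lebesgue measure}, J. Analyse Math. \textbf{36} (1979), 156--166.

\bibitem{KM} H. Kodama, S. Matsumoto, \emph{Minimal $C^1$-diffeomorphisms of the circle which admit measurable fundamental domains}, arXiv:1005.0585.

\bibitem{Kr} W. Krieger, \emph{On the Araki--Woods asymptotic ratio set and non-singular transformations of a measure space}, Lecture Notes in Math. \textbf{160}, Springer, 1970, 158--177.

\bibitem{Ku} P. Kunde, \emph{Further dense properties of the space of circle diffeomorphisms with a Liouville rotation number}, Hamburger Beitr\"age zur Angewandten Mathematik, Nr. 2017-11.

\bibitem{M} S. Matsumoto, \emph{Orbit equivalence types of circle diffeomorphisms with a Liouville rotation number}, Nonlinearity \textbf{26} (2013), 1401--1414; arXiv:1206.3740.

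\bibitem{NSZ} C. P. Niculescu, A. Str\"oh, L. Zsid\'o, \emph{Noncommutative extensions of classical and multiple recurrence theorems}, J. Operator Theory \textbf{50} (2003), 3--52.

\bibitem{T} M. Takesaki, \emph{Theory of operator algebras III}, Springer, 2003.

\bibitem{Y} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 333--359.

\end{thebibliography}

\end{document}
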